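\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\SelectTips{cm}{}
\calclayout

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Coloc}{\operatorname{Coloc}}
\newcommand{\HColoc}{\operatorname{Coloc}^{\mathrm{Hom}}}
\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcV}{\mathcal V}
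\newcommand{\mcW}{\mathcal W}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfX}{\mathsf X}
\newcommand{\sfY}{\mathsf Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Colocalizing subcategories and point modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{colocalizing subcategory, cosupport, cyclic shifted subgroup,
  point module, stable module category}
\subjclass[2020]{20J06 (primary); 18G80, 20C20}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Benson, Iyengar, and Krause
that describes all Hom closed colocalizing subcategories of the stable
module category of a finite group. It rests on an explicit construction
of the trivial module of an elementary abelian group out of modules
induced from cyclic shifted subgroups. The classification of tensor
closed localizing subcategories is not used, and is recovered as a
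consequence.
\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Fix a finite group $G$ and a field $k$ whose characteristic $p$ divides
$|G|$. This paper concerns $\StMod(kG)$, the stable category of
$kG$-modules of arbitrary dimension. Set $\mcV_G=\Proj H^*(G,k)$.
Attached to each $\fp\in\mcV_G$ is a Rickard idempotent module
$\kappa_\fp$, see \cite{BCR,BIK08}, and the \emph{support} and
\emph{cosupport} of a $kG$-module $M$ are
\begin{align*}
\mcV_G(M)&=\{\fp\in\mcV_G\mid \kappa_\fp\otimes_k M
  \text{ is not projective}\},\\
\cosupp_GM&=\{\fp\in\mcV_G\mid \Hom_k(\kappa_\fp,M)
  \text{ is not projective}\}.
\end{align*}
Our purpose is to give a short proof of the following result of Benson,
Iyengar, and Krause \cite[Theorem~1.1]{BIK12}.

\begin{theorem}
\label{th:main}
For each subset $\mcU$ of $\mcV_G$ set
\[
\sfC_\mcU=\{N\in\StMod(kG)\mid \sHom_{kG}(M,N)=0
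  \text{ whenever }\mcV_G(M)\subseteq\mcU\}.
\]
Then $\mcU\mapsto\sfC_\mcU$ is a bijection from the subsets of $\mcV_G$
to those colocalizing subcategories of $\StMod(kG)$ that are stable under
tensoring with simple modules. Its inverse takes $\sfC$ to the complement
of $\bigcup_{N\in\sfC}\cosupp_GN$.
\end{theorem}

Here a full triangulated subcategory is \emph{colocalizing} if it is
closed under products, and \emph{localizing} if it is closed under
coproducts. For a colocalizing subcategory, the condition on simple
modules amounts to being \emph{Hom closed}, that is, stable under
$\Hom_k(M,-)$ for all $M$. We also deduce \cite[Corollary~1.2]{BIK12},
and with it the classification of localizing subcategories in
\cite[Theorem~10.3]{BIK11}.

\begin{corollary}
\label{co:main}
The assignments $\sfS\mapsto\sfS^\perp$ and $\sfC\mapsto{}^\perp\sfC$ are
mutually inverse bijections between the tensor closed localizing
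subcategories and the Hom closed colocalizing subcategories of
$\StMod(kG)$. Each of the former equals
$\sfS_\mcU=\{M\mid\mcV_G(M)\subseteq\mcU\}$ for a unique
$\mcU\subseteq\mcV_G$.
\end{corollary}

The original proof of Theorem~\ref{th:main} develops local homology for
triangulated categories with a ring action. It then carries a minimality
statement from dg modules over a polynomial ring, through an exterior
algebra and a Koszul dg algebra, to complexes of injective modules over
elementary abelian groups, and from there to $G$. A second proof, which
covers finite group schemes, is due to Benson, Iyengar, Krause, and
Pevtsova \cite{BIKP:coloc}. It depends on the theory of $\pi$-points and
on the results of \cite{BIKP:strat}, among them the equality of
cosupport with $\pi$-cosupport and a passage from arbitrary primes to
closed points. Barthel, Castellana, Heard, and Sanders \cite{BCHS} obtain
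such classifications by descent, once the localizing subcategories have
been classified. Kendall \cite[\S5.1]{Kendall} gives another reduction to
elementary abelian groups, and quotes that case from \cite{BIK12}.

The proof below works with modules throughout and needs none of this
machinery. The group algebra of an elementary abelian $p$-group is
$A=k[z_1,\dots,z_r]/(z_1^p,\dots,z_r^p)$. A non-zero linear form $u$ in
the $z_i$, with coefficients in an extension field $K$, determines a
\emph{point module} $\Delta_u=(K\otimes_kA)/(u)$.
Section~\ref{se:points} contains two computations, neither of which
involves cohomology. The first builds $k$ from point modules using direct
sums and short exact sequences; it comes down to filtering the monomials
of $k[t,y]/(y^p)$. The second uses Jordan normal form to deduce that an
$A$-module $N$ cogenerates the same colocalizing subcategory as the
point modules $\Delta_u$ with $\sHom_A(\Delta_u,N)\ne0$. It then remains
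to match point modules with prime ideals, which is done in
Section~\ref{se:elab}, and to induce up to $G$, which is done in
Section~\ref{se:groups}.

As in \cite{BIK12}, the passage to $G$ uses the classical theorems of
Chouinard and Quillen. The other results we quote are the finite
generation of group cohomology, the existence of Bousfield
localizations, and one formal property of the modules $\kappa_\fp$. These
three are recalled in Section~\ref{se:stable}.

Several of the ideas come from earlier work. The model is Neeman's use of
residue fields for the derived category of a noetherian ring
\cite{Neeman}; that generation by residue fields is the essential
hypothesis is stressed in \cite{AJL}. The forms $u$ are the cyclic
shifted subgroups of Dade \cite{Dade} and Carlson \cite{Carlson}. Point
modules, under this name, are shown to be cogenerators in
\cite{BIKP:coloc}. Theorem~\ref{th:generation} is a form of Dade's lemma
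for cosupport, which is proved in \cite[\S4]{BIKP:groups} by
cohomological means. Our use of $k[t]$ and $k(t)$ echoes the Kronecker
lemma found there and in \cite{BCR}. The change of comultiplication in
the proof of Theorem~\ref{th:cogeneration} goes back to Avrunin and Scott
\cite{AS}. What is new, to our knowledge, is the explicit construction of
$k$ and the direct route from it to Theorem~\ref{th:main}.

\section{Stable module categories}
\label{se:stable}

This section fixes notation and records the formal facts needed later.

Direct sums and products of modules give the coproducts and products in
$\StMod(kG)$, and short exact sequences give exact triangles. We set
$\sHom^*_{kG}(M,N)=\bigoplus_{i\in\mathbb Z}\sHom_{kG}(M,\Omega^{-i}N)$.
For a triangulated subcategory $\sfS$, we write $\sfS^\perp$ for the
objects that receive no non-zero morphism from $\sfS$, and ${}^\perp\sfS$
for those with no non-zero morphism to $\sfS$. Bousfield localization
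\cite[Propositions~4.9.1 and 5.2.1, Theorem~7.2.1]{Krause} gives
\begin{equation}
\label{eq:bousfield}
{}^\perp(\sfS^\perp)=\sfS
\quad\text{if $\sfS$ is the localizing subcategory generated by a set.}
\end{equation}

\subsection*{Localizing classes}
We call a class $\sfL$ of modules over a ring \emph{localizing} if it is
closed under direct sums, and contains the third term of a short exact
sequence whenever it contains the other two. Such a class is closed under
direct summands: if $X\oplus Y$ is in $\sfL$, then so is the direct sum
$Z$ of countably many copies of it, and $X\oplus Z\cong Z$. It also
contains the union $M$ of any chain $0=M_0\subseteq M_1\subseteq\cdots$
whose subquotients $M_{n+1}/M_n$ are in $\sfL$, because of the exact
sequence $0\to\bigoplus M_n\to\bigoplus M_n\to M\to0$. Applied to socle
series, this shows that a localizing class of $kG$-modules containing the
simple modules contains all modules.

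\subsection*{Colocalizing subcategories}
A colocalizing subcategory $\sfC$ of $\StMod(kG)$ is closed under direct
summands, by the same swindle with products. For any $N$, the modules $M$
with $\Hom_k(M,N)\in\sfC$ form a localizing class. Since
$\Hom_k(S,N)\cong S^*\otimes_kN$ for $S$ simple, it follows that $\sfC$
is stable under tensoring with simple modules exactly when it is Hom
closed. We write $\Coloc(\sfX)$ for the smallest colocalizing subcategory
containing a class $\sfX$, and $\HColoc(\sfX)$ for the smallest Hom
closed one.

\subsection*{Induction}
Let $H$ be a subgroup of $G$. Induction $Y\mapsto Y\ua^G$ is left adjoint
to restriction $N\mapsto N\da_H$. It is exact and preserves products and
projectives. It also preserves non-projectives, as $Y$ is a direct
summand of $Y\ua^G\da_H$. The preimage of a colocalizing subcategory
under induction is colocalizing, so for classes $\sfX$ and $\sfY$ of
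$kH$-modules
\begin{equation}
\label{eq:induce}
\Coloc(\sfX)=\Coloc(\sfY)\quad\text{implies}\quad
\HColoc(\sfX\ua^G)=\HColoc(\sfY\ua^G).
\end{equation}
The ring $H^*(G,k)$ is noetherian and $H^*(H,k)$ is a finite module over
it \cite{Evens}. Thus restriction induces a map
$\res^*_{G,H}\colon\mcV_H\to\mcV_G$.

\subsection*{The action of cohomology}
A class $\zeta\in H^d(G,k)$ gives a morphism $k\to\Omega^{-d}k$, and
tensoring with a module $X$ gives an element $\zeta_X$ of the ring
$\sHom^*_{kG}(X,X)$. These elements commute, up to sign, with all
morphisms. We say that $X$ has \emph{type} $\fp\in\mcV_G$ if, for $\zeta$
homogeneous, $\zeta_X$ is nilpotent when $\zeta\in\fp$ and invertible
when $\zeta\notin\fp$.

The only property of $\kappa_\fp$ that we need is the following. If the
$H^*(G,k)$-module $\sHom^*_{kG}(C,X)$ is $\fp$-local and $\fp$-torsion
for each finite dimensional $C$, then $\kappa_\fp\otimes_kX\cong X$ in
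$\StMod(kG)$ and $\mcV_G(X)\subseteq\{\fp\}$. See
\cite[Corollaries~4.10, 5.9, and 8.3, and \S10]{BIK08}, where
$\kappa_\fp$ appears as $\varGamma_\fp k$.

\begin{lemma}
\label{le:type}
Let $X$ be a $kG$-module of type $\fp$.
\begin{enumerate}
\item If $X'$ has type $\fp'\ne\fp$, then $\sHom^*_{kG}(X,X')=0$. In
  particular, a non-projective module has at most one type.
\item One has $\kappa_\fp\otimes_kX\cong X$ in $\StMod(kG)$, and
  $\mcV_G(X)\subseteq\{\fp\}$.
\item If $G$ is a subgroup of a finite group $G'$, then $X\ua^{G'}$ has
  type $\res^*_{G',G}(\fp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homogeneous element lying in just one of $\fp$ and $\fp'$ acts on
$\sHom^*_{kG}(X,X')$ both nilpotently and bijectively, whence (1). Part
(2) holds because $\sHom^*_{kG}(C,X)$ is $\fp$-local and $\fp$-torsion
for every $C$. For (3), the natural isomorphism
$(M\da_G\otimes_kX)\ua^{G'}\cong M\otimes_k(X\ua^{G'})$ shows that
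induction takes $(\res_{G',G}\zeta)_X$ to $\zeta_{X\ua^{G'}}$.
\end{proof}

\section{Point modules}
\label{se:points}

In this section and the next, $E$ is an elementary abelian $p$-group with
basis $g_1,\dots,g_r$, where $r\ge1$. Setting $z_i=g_i-1$ identifies $kE$
with the truncated polynomial algebra
\[
A=k[z_1,\dots,z_r]/(z_1^p,\dots,z_r^p).
\]
A \emph{point} of $A$ consists of a field extension $K$ of $k$ and a
non-zero linear form $u=\sum a_iz_i$ in $A_K=K\otimes_kA$, with
$a_i\in K$. Its \emph{point module} is
\[
\Delta_u=A_K/(u),\quad\text{viewed as an $A$-module.}
\]
It is not projective, since it is non-zero and is annihilated by the
element $(z_1\cdots z_r)^{p-1}$, which spans the socle of $A_K$. Every
linear form has $p$th power zero, so $A_K$ is a truncated polynomial
algebra on any basis of the space of linear forms.

\subsection*{Generation}
The following result is the main step.

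\begin{theorem}
\label{th:generation}
A localizing class $\sfL$ of $A$-modules that contains all point modules
contains $k$.
\end{theorem}

\begin{proof}
We use induction on $r$, for all fields at once. When $r=1$, the module
$k$ is itself a point module. Assume $r\ge2$. We claim first that for
each extension field $K$ one has
\begin{equation}
\label{eq:lines}
A_K/(w,z_3,\dots,z_r)\in\sfL\quad\text{for } 0\ne w\in Kz_1+Kz_2.
\end{equation}
Indeed, the $K$-subalgebra $A'$ of $A_K$ generated by $w,z_3,\dots,z_r$
is a truncated polynomial algebra in $r-1$ variables, over which $A_K$ is
free. The functor $A_K\otimes_{A'}-$ from $A'$-modules to $A$-modules is
exact, preserves direct sums, and takes each point module $A'_L/(v)$ to
the point module $A_L/(v)$. By the induction hypothesis the preimage of
$\sfL$ contains $K$, and this is \eqref{eq:lines}.

Next, for each $k[t]$-module $V$ consider the $A$-module
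\[
\Phi(V)=V\otimes_kk[y]/(y^p),
\]
on which $z_1$ acts as $y$, $z_2$ acts as $ty$, and the remaining
variables act as zero. The functor $\Phi$ is exact and preserves direct
sums, so the $V$ with $\Phi(V)\in\sfL$ form a localizing class. If $K$ is
the residue field at a prime ideal of $k[t]$, and $a\in K$ is the image
of $t$, then
\[
\Phi(K)\cong A_K/(z_2-az_1,z_3,\dots,z_r).
\]
By \eqref{eq:lines}, this class therefore contains $k(t)$ and all simple
$k[t]$-modules. It then contains the torsion module $k(t)/k[t]$, which is
the union of its socle series, and hence also $k[t]$. Thus $\sfL$
contains
\[
P=\Phi(k[t])=k[t,y]/(y^p).
\]

Finally, for $d\ge-1$ let $P_d$ be the $A$-submodule of $P$ spanned by
the monomials $t^iy^j$ with $i\le j+d$. These form a chain with union
$P$. For $d\ge0$ the quotient $P_d/P_{d-1}$ is annihilated by $z_1$ and
has basis $t^d(ty)^j$, where $0\le j<p$. It is therefore isomorphic to
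$A/(z_1,z_3,\dots,z_r)$, which is in $\sfL$ by \eqref{eq:lines}. It
follows that $P/P_d$ is in $\sfL$ for each $d\ge-1$, and hence so is
$P_d$. Multiplication by $y$ gives an exact sequence of $A$-modules
\[
0\lto k^{\oplus p}\lto P_0\xrightarrow{\ y\ }P_{-1}\lto0,
\]
the kernel being spanned by the monomials $t^iy^{p-1}$ with $0\le i<p$.
So $k$ is in $\sfL$.
\end{proof}

\subsection*{Cogeneration}
If $X$ is an $A_K$-module of finite dimension over $K$, and $V$ is a
non-zero $K$-vector space, then in $\StMod(A)$ one has
\begin{equation}
\label{eq:copies}
\Coloc(V\otimes_KX)=\Coloc(X).
\end{equation}
Indeed, let $I$ be a basis of $V$. Then $X$ is a direct summand of
$V\otimes_KX$, which is a direct summand of $K^I\otimes_KX\cong X^I$.
Compare the discussion of endofinite modules in \cite[\S3]{BIKP:coloc}.

\begin{theorem}
\label{th:cogeneration}
For each $A$-module $N$ there is an equality
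\[
\Coloc(N)=\Coloc(\Delta_u\mid\sHom_A(\Delta_u,N)\ne0).
\]
\end{theorem}

\begin{proof}
For an $A$-module $M$, let $[M,N]$ be the space $\Hom_k(M,N)$ with $z_i$
acting by the commutator $f\mapsto z_if-fz_i$. These operators commute
and have $p$th power zero, so $[M,N]$ is an $A$-module, and $[k,N]=N$.
For any colocalizing subcategory $\sfC$, the modules $M$ with
$[M,N]\in\sfC$ form a localizing class. If this class contains $k$, it
contains all modules. If it contains all point modules, it contains $k$,
by Theorem~\ref{th:generation}. Hence
\[
\Coloc(N)=\Coloc([\Delta_u,N]\mid u\text{ a point of }A).
\]
It remains to prove that $\Coloc([\Delta_u,N])$ equals $\Coloc(\Delta_u)$
when $\sHom_A(\Delta_u,N)\ne0$, and is zero otherwise.

Fix a point $u\in A_K$, and write $A_K=K[u]\otimes_KB$ with $B$ a
truncated polynomial algebra on $r-1$ linear forms. Let $N'$ be the
$A_K$-module $\Hom_k(K,N)$. Then $[\Delta_u,N]\cong\Hom_K(\Delta_u,N')$,
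where again linear forms act by commutators. For an $A_K$-module $X$, an
$A_K$-linear map $X\to\Hom_K(\Delta_u,N')$ is the same as a $K$-bilinear
map $\beta\colon X\times\Delta_u\to N'$ satisfying
\[
w\beta(m,n)=\beta(wm,n)+\beta(m,wn)\quad\text{for each linear form $w$.}
\]
This condition is symmetric in the two arguments. So $\beta$ is also the
same as an $A_K$-linear map $A_K/(u)\to\Hom_K(X,N')$, that is, a
$K$-linear map $X\to N'$ commuting with $u$. Yoneda's lemma now gives the
first isomorphism below, and $\Hom_K(B,K)\cong B$ gives the second:
\[
[\Delta_u,N]\cong\Hom_{K[u]}(A_K,N')\cong A_K\otimes_{K[u]}N'.
\]
Decompose $N'$ into Jordan blocks for $u$, say
$N'\cong\bigoplus_{i=1}^pV_i\otimes_KK[u]/(u^i)$ for $K$-vector spaces
$V_i$. Then
\[
[\Delta_u,N]\cong\bigoplus_{i=1}^pV_i\otimes_KD_i,
\quad\text{where } D_i=A_K/(u^i).
\]
The module $D_p$ is free over $A$, while $\Coloc(D_i)=\Coloc(\Delta_u)$
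for $1\le i<p$. Indeed, $D_i$ has a finite filtration by copies of
$D_1=\Delta_u$. Conversely, for $1<i<p$ the maps $a\mapsto(a,ua)$ and
$(b,c)\mapsto ub-c$ form an exact sequence
\[
0\lto D_i\lto D_{i-1}\oplus D_{i+1}\lto D_i\lto0,
\]
so that $D_{i-1}$ is in $\Coloc(D_i)$. In view of \eqref{eq:copies}, the
subcategory $\Coloc([\Delta_u,N])$ is thus zero if $N'$ is free over
$K[u]$, and equals $\Coloc(\Delta_u)$ if it is not. Finally, adjunction
gives
\[
\sHom_A(\Delta_u,N)\cong\sHom_{K[u]}(K,N')\cong
V_1\oplus\dots\oplus V_{p-1},
\]
and this vanishes precisely when $N'$ is free over $K[u]$.
\end{proof}

\section{Elementary abelian groups}
\label{se:elab}

In this section we match the points of $A=kE$ with the primes in
$\mcV_E$. Each point $u\in A_K$ gives a homomorphism of graded rings
\[
\rho_u\colon H^*(E,k)=\Ext^*_A(k,k)\lto\Ext^*_{A_K}(K,K)\lto
\Ext^*_{K[u]}(K,K).
\]
The target is the cohomology ring of a cyclic group of order $p$. Modulo
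its nilradical it is a polynomial ring in one variable, and each
homogeneous element that is not nilpotent becomes a unit in
$\sHom^*_{K[u]}(K,K)$. Let $\fp_u$ be the preimage under $\rho_u$ of the
nilradical; it is a homogeneous prime ideal. The next lemma is the
standard computation that underlies rank varieties \cite{Carlson}.

\begin{lemma}
\label{le:points}
The ideals $\fp_u$ are precisely the elements of $\mcV_E$. If
$\fp_u=\fp_v$, then $u$ and $v$ become proportional over a common
extension field.
\end{lemma}

\begin{proof}
Write $u=\sum a_iz_i$. The projection $A_K\to K[z_i]$ that kills the
other variables restricts to a map $\pi\colon K[u]\to K[z_i]$ with
$\pi(u)=a_iz_i$. There is a commutative diagram of $K[u]$-modules with
exact rows
\[
\xymatrix{
0\ar[r]&K\ar[r]^-{u^{p-1}}\ar[d]^{a_i^p}&K[u]\ar[r]^-{u}\ar[d]^{a_i\pi}
  &K[u]\ar[r]\ar[d]^{\pi}&K\ar[r]\ar@{=}[d]&0\\
0\ar[r]&K\ar[r]^-{z_i^{p-1}}&K[z_i]\ar[r]^-{z_i}
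  &K[z_i]\ar[r]&K\ar[r]&0}
\]
The top row represents a class $x\in\Ext^2_{K[u]}(K,K)$ that is not
nilpotent. The bottom row, viewed as a sequence of $A_K$-modules, is
defined over $k$ and represents a class $x_i\in H^2(E,k)$. The diagram
shows that $\rho_u(x_i)=a_i^px$.

By the K\"unneth formula, $R=k[x_1,\dots,x_r]$ is a polynomial subring of
$H^*(E,k)$ containing the $p$th power of every homogeneous element. Hence
a homogeneous prime $\fq$ is determined by $\fq\cap R$, and lies in
$\mcV_E$ if and only if $\fq\cap R$ lies in
$\Proj R=\mathbb P^{r-1}_k$. By the computation above, $\fp_u\cap R$ is
the image of the $K$-valued point $[a_1^p:\dots:a_r^p]$. Every point of
$\mathbb P^{r-1}_k$ arises in this way, with $K$ an algebraic closure of
its residue field. Two field-valued points with the same image become
equal over a common extension field, and $p$th roots in a field are
unique. This gives the last assertion.
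\end{proof}

\begin{lemma}
\label{le:point-type}
The $kE$-module $\Delta_u$ has type $\fp_u$.
\end{lemma}

\begin{proof}
Let $\zeta\in H^*(E,k)$ be homogeneous, and view it in $H^*(E,K)$. It
acts on $\sHom^*_{KE}(\Delta_u,K)\cong\sHom^*_{K[u]}(K,K)$ as
multiplication by $\rho_u(\zeta)$. This action is nilpotent if
$\zeta\in\fp_u$ and bijective otherwise. By induction on dimension, using
long exact sequences, the same holds for the action on
$\sHom^*_{KE}(\Delta_u,X)$ for every finite dimensional $KE$-module $X$.
Taking $X=\Delta_u$ shows that $\zeta_{\Delta_u}$ is nilpotent,
respectively invertible, in $\StMod(KE)$. Now restrict scalars to $k$.
This is compatible with the action of $\zeta$, since
$(K\otimes_kM)\otimes_K\Delta_u\cong M\otimes_k\Delta_u$ naturally in the
$kE$-module $M$.
\end{proof}

\begin{proposition}
\label{pr:elab}
If $Y$ is a non-projective $kE$-module of type $\fp_u$, then
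$\Coloc(Y)=\Coloc(\Delta_u)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:cogeneration}, the subcategory $\Coloc(Y)$ is
cogenerated by the $\Delta_v$ with $\sHom_A(\Delta_v,Y)\ne0$, and there
is at least one such $v$. Each of them satisfies $\fp_v=\fp_u$, by
Lemmas~\ref{le:point-type} and \ref{le:type}(1). By
Lemma~\ref{le:points}, the modules $\Delta_v$ and $\Delta_u$ then become
isomorphic on extending scalars to a common field. Thus
$\Coloc(\Delta_v)=\Coloc(\Delta_u)$, by \eqref{eq:copies}.
\end{proof}

\section{Finite groups}
\label{se:groups}

We return to an arbitrary finite group $G$. The letter $E$ now ranges
over its non-trivial elementary abelian $p$-subgroups, each with a fixed
basis.

\subsection*{The theorems of Chouinard and Quillen}
The first of these is proved in \cite{Chouinard}.

\begin{theorem}
\label{th:chouinard}
A $kG$-module is projective if its restriction to each $E$ is
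projective.\qed
\end{theorem}

For the second, consider pairs $(E,\fq)$ with $\fq\in\mcV_E$. Such a pair
\emph{lies over} the prime $\res^*_{G,E}(\fq)$. A \emph{morphism}
$(E_0,\fq_0)\to(E,\fq)$ is an embedding $E_0\to E$, given by conjugation
with an element of $G$, for which the induced map
$\mcV_{E_0}\to\mcV_E$ takes $\fq_0$ to $\fq$. Quillen's stratification
says that each prime has a pair lying over it, and that the minimal such
pairs are conjugate; see \cite[Theorem~10.2 and
Proposition~11.2]{Quillen}, and also \cite[\S9]{BIK11}. We use it in the
following form.

\begin{theorem}
\label{th:quillen}
For each $\fp\in\mcV_G$ there is a pair $(E_0,\fq_0)$ lying over $\fp$
that admits a morphism to every pair lying over $\fp$.\qed
\end{theorem}

\subsection*{Induced point modules}
A \emph{point module for $G$} is a module $\Delta_u\ua^G$, where $u$ is a
point of some $kE$. It is non-projective, and has type
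$\res^*_{G,E}(\fp_u)$ by Lemmas~\ref{le:point-type} and
\ref{le:type}(3).

\begin{proposition}
\label{pr:cogeneration}
For each $kG$-module $N$, with $\Delta$ ranging over the point modules
for $G$, there is an equality
\[
\HColoc(N)=\HColoc(\Delta\mid\sHom_{kG}(\Delta,N)\ne0).
\]
\end{proposition}

\begin{proof}
Let $\sfS$ be the localizing subcategory generated by the permutation
modules $k(G/E)$. If $X\in\sfS^\perp$, then $\sHom^*_{kE}(k,X\da_E)=0$
for each $E$. As $k$ is the only simple $kE$-module, $X\da_E$ is
projective, and hence so is $X$, by Theorem~\ref{th:chouinard}. Thus
$\sfS$ contains $k$, by \eqref{eq:bousfield}. Applying $\Hom_k(-,N)$, we
see that $N$ is in the colocalizing subcategory cogenerated by the
modules $\Hom_k(k(G/E),N)\cong N\da_E\ua^G$. These lie in $\HColoc(N)$,
so
\[
\HColoc(N)=\HColoc(N\da_E\ua^G\mid E).
\]
Now apply Theorem~\ref{th:cogeneration} to each $N\da_E$, and use
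\eqref{eq:induce} together with the isomorphism
$\sHom_{kE}(\Delta_u,N\da_E)\cong\sHom_{kG}(\Delta_u\ua^G,N)$.
\end{proof}

\begin{proposition}
\label{pr:unique}
For each $\fp\in\mcV_G$ there is a point module $\Delta(\fp)$ for $G$ of
type $\fp$ such that $\HColoc(\Delta)=\HColoc(\Delta(\fp))$ for every
point module $\Delta$ of type $\fp$.
\end{proposition}

\begin{proof}
Let $(E_0,\fq_0)$ be as in Theorem~\ref{th:quillen}. By
Lemma~\ref{le:points} there is a point $v$ of $kE_0$ with $\fp_v=\fq_0$.
Set $\Delta(\fp)=\Delta_v\ua^G$.

Suppose that $u$ is a point of $kE$ and that $\Delta=\Delta_u\ua^G$ has
type $\fp$. Then $(E,\fp_u)$ lies over $\fp$, so there is a morphism
$(E_0,\fq_0)\to(E,\fp_u)$. Let $Y$ be the $kE$-module induced from
$\Delta_v$ along this embedding. It is non-projective and has type
$\fp_u$, by Lemma~\ref{le:type}(3), so $\Coloc(Y)=\Coloc(\Delta_u)$ by
Proposition~\ref{pr:elab}. Since the embedding is a conjugation in $G$,
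one has $Y\ua^G\cong\Delta(\fp)$. The result follows from
\eqref{eq:induce}.
\end{proof}

\subsection*{The classification}
The last two propositions can be combined using the adjunction
isomorphism
\begin{equation}
\label{eq:adjunction}
\sHom_{kG}(M,\Hom_k(\kappa_\fp,N))\cong
\sHom_{kG}(\kappa_\fp\otimes_kM,N).
\end{equation}

\begin{theorem}
\label{th:cosupport}
For each $kG$-module $N$ there is an equality
\[
\HColoc(N)=\HColoc(\Delta(\fp)\mid\fp\in\cosupp_GN).
\]
Moreover, $\fp\in\cosupp_G\Delta(\fp)$ for each $\fp\in\mcV_G$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:cogeneration}, the module $\Hom_k(\kappa_\fp,N)$
is non-projective if and only if \eqref{eq:adjunction} is non-zero for
some point module $M$. By Lemma~\ref{le:type}(2), the object
$\kappa_\fp\otimes_kM$ is isomorphic to $M$ if $M$ has type $\fp$, and is
zero otherwise. Thus $\cosupp_GN$ is the set of types of the point
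modules $\Delta$ with $\sHom_{kG}(\Delta,N)\ne0$. This gives the second
assertion, and the first follows from Propositions~\ref{pr:cogeneration}
and \ref{pr:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a Hom closed colocalizing subcategory $\sfC$, set
$\mcW(\sfC)=\{\fp\in\mcV_G\mid\Delta(\fp)\in\sfC\}$.
Theorem~\ref{th:cosupport} yields
\[
\sfC=\{N\mid\cosupp_GN\subseteq\mcW(\sfC)\}
\quad\text{and}\quad
\mcW(\sfC)=\bigcup_{N\in\sfC}\cosupp_GN.
\]
In particular, $\sfC$ is determined by $\mcW(\sfC)$. The subcategory
$\sfS_\mcU=\{M\mid\mcV_G(M)\subseteq\mcU\}$ is localizing and tensor
closed, so $\sfC_\mcU=\sfS_\mcU^\perp$ is colocalizing and Hom closed. It
therefore suffices to prove that $\mcW(\sfC_\mcU)$ is the complement of
$\mcU$.

If $\fp\in\mcU$, then $\Delta(\fp)$ is a non-zero object of $\sfS_\mcU$,
by Lemma~\ref{le:type}(2), so it is not in $\sfC_\mcU$. If
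$\fp\notin\mcU$, set $X=\Hom_k(\kappa_\fp,\Delta(\fp))$. By
\eqref{eq:adjunction}, the group $\sHom_{kG}(M,X)$ is zero for
$M\in\sfS_\mcU$ and non-zero for $M=\Delta(\fp)$. Hence $X$ is in
$\sfC_\mcU$, and so is $\Delta(\fp)$, by
Proposition~\ref{pr:cogeneration}.
\end{proof}

The passage to localizing subcategories is formal, as was observed in
\cite[\S9]{BIK12}.

\begin{proof}[Proof of Corollary~\ref{co:main}]
Both assignments are well defined, by the adjunction between $\otimes_k$
and $\Hom_k$. Each Hom closed colocalizing subcategory $\sfC$ has the
form $\sfS_\mcU^\perp$, by Theorem~\ref{th:main}, and so
$({}^\perp\sfC)^\perp=\sfC$.

Let $\sfS$ be a tensor closed localizing subcategory. For each $\fp$ with
$\Delta(\fp)\notin\sfS^\perp$, choose $M_\fp\in\sfS$ with
$\sHom_{kG}(M_\fp,\Delta(\fp))\ne0$. The tensor products of these modules
with the simple modules generate a tensor closed localizing subcategory
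$\sfS_0\subseteq\sfS$. By construction
$\mcW(\sfS_0^\perp)=\mcW(\sfS^\perp)$, so $\sfS_0^\perp=\sfS^\perp$. Now
\eqref{eq:bousfield} gives
\[
\sfS\subseteq{}^\perp(\sfS^\perp)={}^\perp(\sfS_0^\perp)=\sfS_0
\subseteq\sfS.
\]
The two assignments are thus mutually inverse. In particular,
$\sfS=\sfS_\mcU$ if and only if $\sfS^\perp=\sfC_\mcU$, and this holds
for exactly one $\mcU$.
\end{proof}

\end{document}
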